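\documentclass[11pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb,enumitem,mathpazo}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\OP}{\operatorname{OP}}

\title{\Large Multiple operator integrals as pseudodifferential operators:\\ exact function classes and sharp orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the functions $f$ for which the multiple operator integral with symbol $f^{[n]}$, formed with arbitrary symmetric elliptic operators of given positive orders, acts on the abstract pseudodifferential calculus with a prescribed order. This replaces a sufficient condition of Hekkelman, McDonald and van Nuland by a necessary and sufficient one. It yields the optimal order when the elliptic operators have different orders, and it covers the symbol classes $S^\beta$ without loss. In the finitely summable case we show, for every fixed choice of operators, that the order is determined by the size of $f^{[n]}$ on the spectra alone, up to the $n$th power of a logarithm. This power is sharp.
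\end{abstract}

\section{Introduction}
\subsection{Operator Integrals}
The derivatives of $t\mapsto f(H+tV)$, and with them the terms in expansions of the spectral action, are multiple operator integrals (MOIs)
\[
T_\phi^{H_0,\ldots,H_n}(X_1,\ldots,X_n)=\int_{\R^{n+1}}\phi(\lambda_0,\ldots,\lambda_n)\,dE_0(\lambda_0)X_1\,dE_1(\lambda_1)\cdots X_n\,dE_n(\lambda_n).
\]
Here $E_i$ is the spectral measure of $H_i$, and the relevant symbol $\phi$ is the divided difference $f^{[n]}$. For bounded arguments $X_i$, constructions by separation of variables were given in~\cite{Pel06,ACDS09}. In noncommutative geometry, however, the arguments are pseudodifferential operators in the sense of Connes and Moscovici~\cite{CM95}, and one needs to know the order of the result.

Hekkelman, McDonald and van Nuland~\cite{HMN24} constructed MOIs in this setting; see also~\cite{Hek25}. Write $\langle x\rangle=(1+x^2)^{1/2}$. Their main theorem~\cite[Theorem~7]{HMN24} assumes that $H_i$ is symmetric and elliptic of order $h_i>0$, and that
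\begin{equation}\label{eq:HMN}
f\in C^{n+2}(\R),\qquad \int_\R|f^{(k)}(x)|\langle x\rangle^{k-\beta-1}dx<\infty\quad(0\le k\le n+2).
\end{equation}
It concludes that $T_{f^{[n]}}$ adds some constant $C$ to the total order of its arguments, with $C=(\beta-n)h$ if all $h_i$ equal $h$. Condition~\eqref{eq:HMN} asks for two more derivatives than are needed to define $f^{[n]}$. It also excludes the model function $\langle x\rangle^\beta$, which costs an $\varepsilon$ in applications. In a related direction, relatively bounded arguments are treated in~\cite{CNP24}, and Aleksandrov and Peller~\cite{AP24} characterise the corresponding first-order function class. Those results concern boundedness on a single Hilbert space.

In this paper we find the exact class of admissible functions $f$, for all $n$, all $h_0,\ldots,h_n>0$ and all $C\in\R$. The starting point is the familiar principle of Littlewood--Paley theory that an operator which is bounded on a whole Sobolev scale is almost diagonal. It allows us to work on dyadic boxes, and no global separation of variables for $f^{[n]}$ is needed.

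\subsection{Summary of Main Results}
We use the calculus of~\cite{HMN24}.

\begin{defn}
Let $\Theta$ be a positive self-adjoint operator with bounded inverse on a separable Hilbert space $\H$. Let $\H^s$ be the completion of $\operatorname{dom}\Theta^s$ for $\|\xi\|_s=\|\Theta^s\xi\|$, and put $\H^\infty=\bigcap_s\H^s$. The space $\op^r=\op^r(\Theta)$ consists of the operators on $\H^\infty$ that are bounded $\H^{s+r}\to\H^s$ for every $s\in\R$. Its subspace $\OP^r$ consists of those whose iterated commutators with $\Theta$ stay in $\op^r$. An element of $\op^h$ is \emph{elliptic} if it has a two-sided inverse in $\op^{-h}$ modulo $\bigcap_r\op^r$.
\end{defn}

By interpolation, the norms
\[
|X|_{r,L}:=\max_{s=\pm L}\|X\|_{\H^{s+r}\to\H^s},\qquad L\ge0,
\]
increase with $L$, and they make $\op^r$ a Fr\'echet space. We say that a sequence \emph{converges weakly} in $\op^r$ if it is bounded there and its matrix coefficients on $\H^\infty$ converge.

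Throughout, $n\ge1$ and $f:\R\to\C$ is $n$ times differentiable with $f^{(n)}$ locally bounded. We define $f^{[n]}(\lambda_0,\ldots,\lambda_n)$ as the coefficient of $x^n$ in the Hermite interpolant of $f$ at these nodes. It is a locally bounded Borel function. Necessary conditions should not depend on a particular construction of MOIs, so we define them by their properties.

\begin{defn}\label{def:order}
Let $\phi$ be a locally bounded Borel function on $\R^{n+1}$, and let $H_i$ be self-adjoint with spectral measure $E_i$. Fix $r_1,\ldots,r_n\in\R$ with sum $r$. We say that $T_\phi^{H_0,\ldots,H_n}$ \emph{has order $C$} if there is a multilinear map
\[
T_\phi:\op^{r_1}\times\cdots\times\op^{r_n}\to\op^{r+C}
\]
which preserves weak convergence in each argument separately, and satisfies
\begin{equation}\label{eq:rankone}
\big\langle\eta_0,T_\phi\big(|\xi_0\rangle\langle\eta_1|,\ldots,|\xi_{n-1}\rangle\langle\eta_n|\big)\xi_n\big\rangle=\int\phi(\lambda)\prod_{i=0}^nd\langle\eta_i,E_i(\lambda_i)\xi_i\rangle
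\end{equation}
whenever $\xi_i,\eta_i\in\H^\infty$ have bounded spectral support for $H_i$. Given $h_0,\ldots,h_n>0$, we call $\phi$ \emph{universally of order $C$} if this holds for every $\Theta$ and all symmetric elliptic $H_i\in\op^{h_i}(\Theta)$.
\end{defn}

For the operators considered here, the map is unique and its existence does not depend on the $r_i$ (Proposition~\ref{P:blocks}). The MOIs of~\cite{HMN24} have the two properties by dominated convergence and Fubini's theorem, so they agree with ours.

The answer is expressed through the multilinear Schur multiplier norm on bounded sets.

\begin{defn}
For $K=K_0\times\cdots\times K_l\subseteq\R^{l+1}$, let $\|\phi\|_{\M(K)}$ be the supremum of
\[
\Big\|\sum_\lambda\phi(\lambda)\,1_{\{\lambda_0\}}(A_0)Y_1\,1_{\{\lambda_1\}}(A_1)\cdots Y_l\,1_{\{\lambda_l\}}(A_l)\Big\|
\]
over all Hermitian matrices $A_i$, of any sizes, with eigenvalues in $K_i$, and all contractions $Y_i$ of matching sizes. For a function $g$ of one variable and $V\subseteq\R$, put
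\[
\|g\|_{m,V}:=\max_{0\le l\le m}\|g^{[l]}\|_{\M(V^{l+1})},\qquad g_\rho(x):=g(\rho x).
\]
We also write $U:=\{x\in\R:1\le|x|\le4\}$.
\end{defn}

On a finite union of nondegenerate compact intervals, the $\M$-norm of $g^{[1]}$ is the operator Lipschitz seminorm of $g$~\cite{AP16}. In general $\M$ is a Haagerup tensor norm~\cite{JTT09}. We use neither fact, and we do not attempt an exact scalar description of this norm.

We first state the result for equal orders.

\begin{thm}\label{T:equal}
Let $h_0=\cdots=h_n=h>0$ and $\beta\in\R$. Then $f^{[n]}$ is universally of order $(\beta-n)h$ if and only if
\[
[f]_{n,\beta}:=\|f^{[n]}\|_{\M([-4,4]^{n+1})}+\sup_{\rho\ge1}\rho^{-\beta}\|(f_\rho)^{[n]}\|_{\M(U^{n+1})}<\infty.
\]
\end{thm}

The general case is our main theorem.

\begin{thm}\label{T:main}
Let $h_0,\ldots,h_n>0$ and $C\in\R$, and put
\[
m_i:=\#\{j\ne i:h_j=h_i\},\qquad\beta_i:=\frac1{h_i}\Big(C+\sum_{j\ne i}\max(h_i,h_j)\Big).
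\]
Then $f^{[n]}$ is universally of order $C$ if and only if there are $\Gamma,N>0$ such that, for all $\rho\ge1$,
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\|f^{[n]}\|_{\M([-\rho,\rho]^{n+1})}\le\Gamma\rho^N$;
\item for each $i$ there is a polynomial $p$ of degree $<n$, which may depend on $\rho$, with $\|f_\rho-p\|_{m_i,U}\le\Gamma\rho^{\beta_i}$;
\item $|f^{[n]}|\le\Gamma\rho^C$ on $\prod_{i=0}^n[\rho^{h_i},2\rho^{h_i}]$.
\end{enumerate}
Condition \textup{(c)} may be omitted if \textup{(b)} holds with $p=0$ throughout. When the conditions hold, for every $s\in\R$ there are $c$ and $L$, independent of $f$, $\Gamma$ and $X_i\in\op^{r_i}$, such that
\begin{equation}\label{eq:estimate}
\|T_{f^{[n]}}^{H_0,\ldots,H_n}(X_1,\ldots,X_n)\|_{\H^{s+r+C}\to\H^s}\le c\,\Gamma\prod_{i=1}^n|X_i|_{r_i,L}.
\end{equation}
\end{thm}

The necessity is already seen on Fourier multipliers $H_i$ on $L_2(\R)$. The exponent $N$ in (a) has no effect on the order. Thus, when the $h_i$ are distinct, the order is decided by pointwise conditions.

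To obtain explicit classes, fix $\chi_0\in C_c^\infty(\R)$ equal to $1$ near $[-4,4]$ and $\chi\in C_c^\infty(\R\setminus\{0\})$ equal to $1$ near $U$. With the inhomogeneous Besov space $B^n_{\infty,1}(\R)$, set
\[
\|f\|_{\mathcal B^{\beta,n}}:=\|\chi_0f\|_{B^n_{\infty,1}}+\sup_{\rho\ge1}\rho^{-\beta}\|\chi f_\rho\|_{B^n_{\infty,1}}.
\]
As usual, $S^\beta$ is the space of smooth $f$ with $f^{(k)}(x)=O(\langle x\rangle^{\beta-k})$ for all $k$.

\begin{cor}\label{C:Besov}
Let $h_0,\ldots,h_n>0$ and $\beta\in\R$, and define
\[
C_\beta=C_\beta(h_0,\ldots,h_n):=\max_i\Big(\beta h_i-\sum_{j\ne i}\max(h_i,h_j)\Big).
\]
\begin{enumerate}
\item If $\|f\|_{\mathcal B^{\beta,n}}<\infty$, then $f^{[n]}$ is universally of order $C_\beta$, and~\eqref{eq:estimate} holds with $\Gamma=\|f\|_{\mathcal B^{\beta,n}}$. This includes all $f\in S^\beta$ and all $f$ satisfying~\eqref{eq:HMN}.
\item The order $C_\beta$ cannot be lowered, even for smooth functions satisfying~\eqref{eq:HMN}.
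\item A smooth function $f=O(\langle x\rangle^\beta)$ satisfies the criterion of Theorem~\ref{T:equal} for every $n$ if and only if $f\in S^\beta$.
\end{enumerate}
\end{cor}

Theorem~\ref{T:main} goes well beyond these classes. Take $n=1$ and $(h_0,h_1)=(1,2)$. The function $e^{ix^2}$ satisfies~\eqref{eq:HMN} only for $\beta>6$, where $C_\beta>10$. Yet it is bounded and satisfies (a), so Theorem~\ref{T:main} gives the order $-2$. For the same orders and $C=-2$, the function $\log\langle x\rangle$ satisfies (a) and (b) but not (c).

The next result extends~\cite[Theorem~9]{HMN24} to $S^\beta$ and to unequal orders.

\begin{cor}\label{C:OP}
Let $H_i\in\OP^{h_i}$ be symmetric and elliptic with $h_i>0$, let $X_i\in\OP^{r_i}$, and let $f\in S^\beta$. Then $f(H_0)\in\OP^{\beta h_0}$ and
\[
T^{H_0,\ldots,H_n}_{f^{[n]}}(X_1,\ldots,X_n)\in\OP^{r+C_\beta}.
\]
\end{cor}

For a finitely summable spectral triple, $\Theta^{-1}$ lies in a Schatten class. In that case multiplier norms can be dispensed with, and the operators $H_i$ can be kept fixed. For $R,\rho\ge1$ and $\Lambda\ge4$ put
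\[
I(\rho,\Lambda):=\{x:\rho/\Lambda\le\langle x\rangle\le\rho\Lambda\},\qquad Q(R,\Lambda):=\prod_{i=0}^nI(R^{h_i},\Lambda).
\]
We write $a\preceq b$ if $a\le c\Lambda^Nb$ for some $c,N$ independent of $R$, $\rho$ and $\Lambda$.

\begin{thm}\label{T:summable}
Let $\Theta^{-1}\in\mathcal L_p$ for some $p<\infty$, and let $H_i\in\op^{h_i}$ be symmetric and elliptic with $h_i>0$. Let $b(R,\Lambda)$ be the supremum of $|f^{[n]}|$ on $Q(R,\Lambda)\cap\prod_i\sigma(H_i)$, with $\sup\emptyset=0$.
\begin{enumerate}
\item If $T_{f^{[n]}}^{H_0,\ldots,H_n}$ has order $C$, then $b(R,\Lambda)\preceq R^C$.
\item If $b(R,\Lambda)\preceq R^C(\log2R)^{-n}$, then $T_{f^{[n]}}^{H_0,\ldots,H_n}$ has order $C$.
\item In part 2, $(\log2R)^{-n}$ cannot be replaced by $(\log2R)^{-\kappa}$ with $\kappa<n$, even for smooth $f$ and a single Fourier multiplier $H_0=\cdots=H_n$ on the circle.
\item If $f^{(k)}(x)=O(\langle x\rangle^{\beta-k})$ for $0\le k\le n$, then $T_{f^{[n]}}^{H_0,\ldots,H_n}$ has order $C_\beta+\varepsilon$ for every $\varepsilon>0$.
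\end{enumerate}
In particular, the infimum of the orders of $T_{f^{[n]}}^{H_0,\ldots,H_n}$ is exactly $\inf\{C:b(R,\Lambda)\preceq R^C\}$.
\end{thm}

This rests on the following inequality.

\begin{thm}\label{T:finite}
There is an absolute constant $c$ such that, if $K=K_0\times\cdots\times K_n$ and each $K_i\subset\R$ has at most $\nu$ points, then
\[
\|f^{[n]}\|_{\M(K)}\le(c\log2\nu)^n\max_K|f^{[n]}|.
\]
\end{thm}

For $n=1$, a logarithmic bound in terms of the Lipschitz constant is due to Aleksandrov and Peller~\cite{AP11}. For $\nu\times\nu$ matrices, a bound $c_n(\log2\nu)^n\|f^{(n)}\|_\infty$ follows from the Schatten class estimates of Caspers and Reimann~\cite{CR25}, which sharpen those of~\cite{PSS13}. Theorem~\ref{T:finite} uses only the values of $f^{[n]}$ on $K$. This is what makes Theorem~\ref{T:summable} two-sided.

Section~\ref{S:local} characterises the order of a MOI with a general symbol. Section~\ref{S:divided} specialises to divided differences and proves Theorems~\ref{T:equal} and~\ref{T:main}. The corollaries are proved in Section~\ref{S:classes}, and Theorems~\ref{T:summable} and~\ref{T:finite} in Section~\ref{S:summable}.

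\numberwithin{thm}{section}

\section{Localisation of Multiple Operator Integrals}\label{S:local}
\subsection{Multiplier Norms}
On a product set, let $\|\psi\|_\wedge$ be the infimum of $\int\prod_i\sup|a_i(\cdot,\omega)|\,d|\tau|(\omega)$ over all representations $\psi(\lambda)=\int\prod_ia_i(\lambda_i,\omega)\,d\tau(\omega)$. This norm is submultiplicative. We use three elementary properties of $\M$.
\begin{enumerate}[label=(M\arabic*)]
\item The norm dominates the supremum norm and increases with each $K_i$. It is subadditive when some $K_i$ is written as a finite union.
\item $\|\psi\phi\|_\M\le\|\psi\|_\wedge\|\phi\|_\M$. In particular $\|\psi\|_\M\le\|\psi\|_\wedge$.
\item The norm does not increase if we insert a variable on which $\phi$ does not depend, or remove a variable by fixing it at a point of $K_i$.
\end{enumerate}
For (M1), use $1\times1$ matrices and spectral subspaces of $A_i$. For (M2), absorb $a_i(A_i,\omega)$ into a neighbouring argument. For (M3), an unused variable sums to the identity, and a variable is fixed by taking $A_i$ scalar and one adjacent argument equal to the identity.

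\subsection{Dyadic Decompositions}
A \emph{dyadic decomposition} is a sequence $(P_j)_{j\ge0}$ of mutually orthogonal projections with sum $1$, such that $\sum_j2^jP_j$ defines the same spaces $\H^s$ as $\Theta$, with equivalent norms. In this subsection we assume that each $E_i$ commutes with a dyadic decomposition $(P_{i,j})_j$, and that $H_i$ is bounded on each $P_{i,j}\H$.

Let $\bj=(j_0,\ldots,j_n)$ and $d(\bj)=\sum_{i=1}^n|j_i-j_{i-1}|$. Formula~\eqref{eq:rankone}, with $E_iP_{i,j_i}$ in place of $E_i$, defines a multilinear map $T_\bj$ from finite rank operators to $B(\H)$. It depends only on the corners $P_{i-1,j_{i-1}}Y_iP_{i,j_i}$ of its arguments, and takes values in $P_{0,j_0}B(\H)P_{n,j_n}$. Let $M(\bj)\in[0,\infty]$ be its norm with respect to the operator norm.

\begin{prop}\label{P:blocks}
The MOI $T_\phi^{H_0,\ldots,H_n}$ has order $C$ if and only if there are $\Gamma,N>0$ with
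\begin{equation}\label{eq:blocks}
M(\bj)\le\Gamma\,2^{Cj_n+Nd(\bj)}\qquad\text{for all }\bj.
\end{equation}
In that case $T_\phi$ is unique and obeys an estimate of the form~\eqref{eq:estimate}.
\end{prop}
\begin{proof}
Taking $s=\pm L$ in the dyadic description of $\H^s$ gives, for $X\in\op^{r_i}$ and bounded $Y=P_{i-1,j}YP_{i,k}$,
\begin{equation}\label{eq:corner}
\|P_{i-1,j}XP_{i,k}\|\lesssim2^{r_ik-L|j-k|}|X|_{r_i,L},\qquad|Y|_{r_i,L}\lesssim2^{-r_ik+L|j-k|}\|Y\|.
\end{equation}
Put $\bar r=\sum|r_i|$, so that $|\sum_ir_ij_i-rj_n|\le\bar r\,d(\bj)$.

Suppose that $T_\phi$ has order $C$. It has closed graph in each argument, so it is separately continuous. As the spaces are Fr\'echet, it is jointly continuous. Hence $\|T_\phi(Y)\|_{\H^{r+C}\to\H}\lesssim\prod|Y_i|_{r_i,L}$ for some $L$. For finite rank contractions $Y_i=P_{i-1,j_{i-1}}Y_iP_{i,j_i}$, formulas~\eqref{eq:rankone} and~\eqref{eq:corner} give
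\[
\|T_\bj(Y)\|=\|P_{0,j_0}T_\phi(Y)P_{n,j_n}\|\lesssim2^{Cj_n+(L+\bar r)d(\bj)},
\]
which is~\eqref{eq:blocks}.

Conversely, assume~\eqref{eq:blocks}. By~\cite[Theorem~2.3]{JKR72}, a bounded multilinear map from the compact operators to $B(\H)$ extends, with the same norm, to a separately ultraweakly continuous map on $B(\H)^n$. Extend $T_\bj$ in this way, and put
\[
Z_\bj:=T_\bj(P_{0,j_0}X_1P_{1,j_1},\ldots,P_{n-1,j_{n-1}}X_nP_{n,j_n}).
\]
Given $s$, let $L=N+\bar r+|s|+1$. For $\xi,\eta\in\H^\infty$ we obtain from~\eqref{eq:corner}
\[
|\langle\eta,Z_\bj\xi\rangle|\lesssim\Gamma\prod_i|X_i|_{r_i,L}\cdot2^{-d(\bj)}\cdot2^{-sj_0}\|P_{0,j_0}\eta\|\cdot2^{(s+r+C)j_n}\|P_{n,j_n}\xi\|.
\]
First sum over the $\bj$ with given differences $j_i-j_{i-1}$, using the Cauchy--Schwarz inequality, and then sum over the differences. The total is $\lesssim\Gamma\prod|X_i|_{r_i,L}\|\eta\|_{-s}\|\xi\|_{s+r+C}$. So $T_\phi(X):=\sum_\bj Z_\bj$ lies in $\op^{r+C}$ and satisfies~\eqref{eq:estimate}. It preserves weak convergence in each argument, by dominated convergence in $\bj$. It satisfies~\eqref{eq:rankone} because $\sum_j\langle\eta_i,E_i(\cdot)P_{i,j}\xi_i\rangle$ converges in total variation.

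For uniqueness, choose finite rank projections $F_{i,m}\uparrow1$ which commute with all $P_{i,j}$ and satisfy $F_{i,m}\le\sum_{j\le m}P_{i,j}$. Then $F_{i-1,m}X_iF_{i,m}\to X_i$ weakly in $\op^{r_i}$, and~\eqref{eq:rankone} determines $T_\phi$ on such arguments.
\end{proof}

The block norms are controlled by matrices, also for discontinuous symbols.

\begin{lem}\label{L:sampling}
If $E_iP_{i,j_i}$ is concentrated on a bounded Borel set $K_i$ for each $i$, then $M(\bj)\le\|\phi\|_{\M(K_0\times\cdots\times K_n)}$.
\end{lem}
\begin{proof}
Embed $P_{i,j_i}\H$ isometrically in $L_2(K_i,\tau_i;\ell_2)$, with $\tau_i$ a probability measure, so that $H_i$ acts by multiplication. Consider finite-dimensional subspaces $F_i\subseteq P_{i,j_i}\H$, contractions $Y_i:F_i\to F_{i-1}$, and unit vectors $\eta\in F_0$, $\xi\in F_n$. Fix Borel representatives for a basis of each $F_i$.

Choose random points $x_{i1},\ldots,x_{im}$ with law $\tau_i$, independent for all indices. Define $V_i:F_i\to\bigoplus_{k=1}^m\ell_2$ by $V_i\zeta=m^{-1/2}(\zeta(x_{ik}))_k$, and let $A_i=\bigoplus_kx_{ik}$. The range of $V_i$ lies in a finite-dimensional invariant subspace of $A_i$. The expectation of the measure $\langle V_i\zeta',1_{(\cdot)}(A_i)V_i\zeta\rangle$ is $\langle\zeta',E_i(\cdot)\zeta\rangle$. By independence and~\eqref{eq:rankone},
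\[
\langle\eta,T_\bj(Y)\xi\rangle=\mathbb E\big\langle V_0\eta,T_\phi^{A_0,\ldots,A_n}(V_0Y_1V_1^*,\ldots,V_{n-1}Y_nV_n^*)V_n\xi\big\rangle.
\]
The modulus is at most $\|\phi\|_\M\prod_i\mathbb E\|V_i^*V_i\|$. Now $V_i^*V_i$ is an average of $m$ independent, identically distributed, integrable matrices with mean $1$. The law of large numbers gives $\mathbb E\|V_i^*V_i\|\to1$.
\end{proof}

\subsection{Elliptic Operators}
Let $H_i\in\op^{h_i}$ be symmetric and elliptic, with $h_i>0$. By~\cite[Section~3]{HMN24}, it is self-adjoint on $\H^{h_i}$, and $\langle H_i\rangle^{1/h_i}$ defines the same Sobolev spaces as $\Theta$, with equivalent norms. Therefore
\[
P_{i,j}:=E_i(S_{i,j}),\qquad S_{i,j}:=\{x:2^{jh_i}\le\langle x\rangle<2^{(j+1)h_i}\},
\]
is a dyadic decomposition. Put $B_\bj=\prod_iS_{i,j_i}$ and $\bar h=\max h_i$. Directly from the definitions,
\begin{gather}
B_\bj\subseteq Q\big(2^{j_n},2^{2+\bar h(d(\bj)+1)}\big),\label{eq:cover1}\\
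B_\bj\cap Q(R,\Lambda)\ne\emptyset\ \Longrightarrow\ |j_i-\log_2R|\le1+h_i^{-1}\log_2\Lambda\quad\text{for all }i.\label{eq:cover2}
\end{gather}

\begin{thm}\label{T:local}
A locally bounded Borel function $\phi$ is universally of order $C$ if and only if
\begin{equation}\label{eq:Q}
\|\phi\|_{\M(Q(R,\Lambda))}\preceq R^C.
\end{equation}
\end{thm}
\begin{proof}
By Lemma~\ref{L:sampling} and~\eqref{eq:cover1}, condition~\eqref{eq:Q} implies~\eqref{eq:blocks}.

For the converse, choose a countable set $Z\subset\R$, meeting every $S_{i,j}$, such that $\phi$ has the same $\M$-norm on $B_\bj\cap Z^{n+1}$ as on $B_\bj$ for every $\bj$. This is possible because each of these norms is a supremum over finite configurations. Take $\Theta=(1-\partial_x^2)^{1/2}$ on $L_2(\R)$. Let $H_i$ be a Fourier multiplier whose symbol maps the shell $2^j\le\langle\xi\rangle<2^{j+1}$ onto $Z\cap S_{i,j}$, taking each value on a set of positive measure. Then $H_i$ is symmetric and elliptic of order $h_i$, and its eigenvalues have infinite multiplicity. Hence $M(\bj)=\|\phi\|_{\M(B_\bj)}$. If $T_\phi^{H_0,\ldots,H_n}$ has order $C$, then~\eqref{eq:blocks}, \eqref{eq:cover2} and (M1) give~\eqref{eq:Q}.
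\end{proof}

\begin{rem}
In~\cite[Remark~8]{HMN24}, the $H_i$ are only required to commute strongly with symmetric elliptic operators of positive order. For $h>0$, the MOI has order $C$ for all self-adjoint $H_i\in\op^h$ of this kind if and only if $\|\phi\|_{\M([-\rho,\rho]^{n+1})}\lesssim\rho^{C/h}$ for $\rho\ge1$. Indeed, the dyadic decompositions of the elliptic operators satisfy $\|H_iP_{i,j}\|\lesssim2^{jh}$, so Proposition~\ref{P:blocks} and Lemma~\ref{L:sampling} give sufficiency. For necessity, replace $S_{i,j}$ by $[-2^{jh},2^{jh}]$ in the last proof.
\end{rem}

\section{Divided Differences}\label{S:divided}
It remains to decide when $\phi=f^{[n]}$ satisfies~\eqref{eq:Q}. Divided differences involve only finitely many derivatives at finitely many points, so algebraic identities between them need only be checked for polynomials. We use the Leibniz rule
\[
(gk)^{[m]}(x_0,\ldots,x_m)=\sum_{l=0}^mg^{[l]}(x_0,\ldots,x_l)\,k^{[m-l]}(x_l,\ldots,x_m)
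\]
and the following partial fraction formula. Suppose that $\{0,\ldots,n\}$ is partitioned into classes $J$, and that nodes from different classes are distinct. Then
\begin{equation}\label{eq:partial}
g^{[n]}(\lambda)=\sum_J(g/q_J)^{[|J|-1]}\big((\lambda_i)_{i\in J}\big),\qquad q_J(x):=\prod_{j\notin J}(x-\lambda_j).
\end{equation}
This follows by grouping the residues of $g(z)/\prod_i(z-\lambda_i)$.

\subsection{Gluing Local Estimates}
\begin{lem}\label{L:patch}
Let $V\subseteq[-D,D]$ with $D\ge1$, and let $m\le n$. The following hold with $c$ and $N$ depending only on $n$.
\begin{enumerate}
\item If $t$ is the Taylor polynomial of $g$ of degree $<m$ at a point $a\in V$, then
\[
\|g-t\|_{m,V}\le cD^m\|g^{[m]}\|_{\M(V^{m+1})}.
\]
\item If $0<\delta\le1$, then $\|g\|_{m,V}\le c(D/\delta)^N\sup_I\|g\|_{m,V\cap I}$, where $I$ runs over the closed intervals of length $\delta$.
\end{enumerate}
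\end{lem}
\begin{proof}
For part 1 let $v=g-t$. Then $v^{[m]}=g^{[m]}$, and for $l<m$ we have
\[
v^{[l]}(\lambda_0,\ldots,\lambda_l)=\sum_{i=0}^l(\lambda_i-a)\,v^{[l+1]}(\underbrace{a,\ldots,a}_{i+1},\lambda_i,\ldots,\lambda_l).
\]
Apply (M2), (M3) and descending induction on $l$.

For part 2, call the supremum $S$ and let $a_l=\|g^{[l]}\|_{\M(V^{l+1})}$. Clearly $a_0\le S$. Cover $V$ by at most $9D/\delta$ intervals of length $\delta/4$, and consider a product of $l+1$ of them. Either they all lie in one interval of length $\delta$, or two of them, in positions $i$ and $j$, satisfy $\lambda_i-\lambda_j\ge\delta/2$. In the second case $g^{[l]}$ is a difference of two copies of $g^{[l-1]}$, multiplied by
\[
(\lambda_i-\lambda_j)^{-1}=\int_0^\infty e^{-t\lambda_i}e^{t\lambda_j}dt.
\]
This factor has $\wedge$-norm at most $2/\delta$. Thus $a_l\le(9D/\delta)^{l+1}\max(S,4a_{l-1}/\delta)$, and induction finishes the proof.
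\end{proof}

The next lemma compares the polynomials at neighbouring scales, as is customary for Campanato spaces.

\begin{lem}\label{L:glue}
Let $m\le n$. Suppose that for each $\rho\ge1$ there is a polynomial $p^\rho$ of degree $<n$ with $\|(f-p^\rho)_\rho\|_{m,U}\le\rho^\beta$. Then, for $\rho\ge4\Lambda$ and $l\le m$,
\[
\|(f-p^\rho)^{[l]}\|_{\M(I(\rho,\Lambda)^{l+1})}\preceq\rho^{\beta-l}.
\]
\end{lem}
\begin{proof}
Choose $k\in\Z$ with $2\Lambda\le2^k<4\Lambda$, and put $V=\{2^{-k}\le|x|\le2^k\}$. Then $I(\rho,\Lambda)\subseteq\rho V$. For $|j|\le k$ let $t_j(x)=p^{2^j\rho}(\rho x)$. By scaling,
\[
\|f_\rho-t_j\|_{m,2^jU}\preceq\rho^\beta,
\]
uniformly in $j$. In particular $|t_{j+1}-t_j|\preceq\rho^\beta$ on $[2^{j+1},2^{j+2}]$. Since the degrees are bounded, the coefficients of $t_{j+1}-t_j$ are $\preceq\rho^\beta$. Summing, the same holds for $t_j-t_0$. Hence $\|f_\rho-t_0\|_{m,2^jU}\preceq\rho^\beta$.

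The intersection of $V$ with an interval of length $2^{-k}$ lies in one of the sets $2^jU$. Lemma~\ref{L:patch}(2) gives $\|f_\rho-t_0\|_{m,V}\preceq\rho^\beta$, and we scale back.
\end{proof}

\subsection{Proofs of Theorems~\ref{T:equal} and~\ref{T:main}}
\begin{proof}[Proof of Theorem~\ref{T:main}]
Partition the indices into classes $J$ according to the value of $h_i$. For $i\in J$ put $s_J=\sum_{j\notin J}\max(h_i,h_j)$. Then
\begin{equation}\label{eq:exponents}
|J|=m_i+1,\qquad\beta_ih_i=C+m_ih_i+s_J.
\end{equation}

\emph{Necessity.} By Theorem~\ref{T:local}, $f^{[n]}$ satisfies~\eqref{eq:Q}. Taking $R=1$ gives (a), and taking $\Lambda=4$ gives (c). For $\rho$ in a bounded range, (b) follows from (a) and Lemma~\ref{L:patch}(1).

Now fix $i\in J$, write $m=m_i$, and let $\rho=R^{h_i}$ be large. Fix $\lambda_j=R^{h_j}$ for $j\notin J$. These $n-m$ nodes lie outside $\rho U$. Let $p$ be the Hermite interpolant of $f$ at them, of degree $<n-m$, and let $u=(f-p)/q_J$. If $m=n$, this means $p=0$ and $u=f$. By~\eqref{eq:partial} applied to $f-p$, we have $u^{[m]}((\lambda_k)_{k\in J})=f^{[n]}(\lambda)$. As $\rho U\subseteq I(\rho,5)$, it follows from~\eqref{eq:Q} and (M3) that
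\[
\|(u_\rho)^{[m]}\|_{\M(U^{m+1})}\lesssim\rho^mR^C.
\]
Lemma~\ref{L:patch}(1) provides a polynomial $t$ of degree $<m$ with $\|u_\rho-t\|_{m,U}\lesssim\rho^mR^C$. We have
\[
f_\rho-\big(p_\rho+(q_J)_\rho\,t\big)=(q_J)_\rho\,(u_\rho-t),
\]
and the polynomial subtracted on the left has degree $<n$. The coefficients of $(q_J)_\rho$ are $O(R^{s_J})$. By the Leibniz rule, (M2) and~\eqref{eq:exponents}, the right-hand side has $\|\cdot\|_{m,U}$-norm $O(\rho^{\beta_i})$. This proves (b).

\emph{Sufficiency.} Normalise $\Gamma=1$. We prove~\eqref{eq:Q} with constants independent of $f$, so that~\eqref{eq:estimate} also follows, by Proposition~\ref{P:blocks}.

Let $3\varepsilon$ be the least of the numbers $h_i$ and the positive differences $h_i-h_j$. If $\Lambda>R^\varepsilon$, then $Q(R,\Lambda)$ lies in a cube of side $\preceq1$, and $1\preceq R^C$. In this case (a) gives~\eqref{eq:Q}.

Assume from now on that $4\le\Lambda\le R^\varepsilon$, and take all norms on $Q=Q(R,\Lambda)$. Then $R^{h_i}\ge4\Lambda$, and for $h_i>h_j$ we have $|\lambda_i|\ge R^{h_i}/(2\Lambda)\ge2|\lambda_j|$ on $Q$. A geometric series gives
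\begin{equation}\label{eq:inverse}
\|(\lambda_i-\lambda_j)^{-1}\|_\wedge\preceq R^{-\max(h_i,h_j)}\qquad(h_i\ne h_j).
\end{equation}
For each class $J\ni i$, apply Lemma~\ref{L:glue} with $m_i$, $\beta_i$ and $\rho=R^{h_i}$, and call the resulting polynomial $p_J$. The compact sets $I(R^{h_i},\Lambda)$ of different classes are disjoint. So there is a smooth function $w$ equal to $p_J$ near the set belonging to $J$, for every $J$. Put $g=f-w$. Then
\begin{equation}\label{eq:g}
\|g^{[l]}\|_{\M(I(R^{h_i},\Lambda)^{l+1})}\preceq R^{h_i(\beta_i-l)},\qquad l\le m_i.
\end{equation}

The $k$th divided difference of $(x-\mu)^{-1}$ is $(-1)^k\prod_{a=0}^k(x_a-\mu)^{-1}$. Evaluate $(1/q_J)^{[k]}$ at $k+1$ of the variables indexed by $J$. By the Leibniz rule, the result is a signed sum of products of $n-m_i+k$ distinct factors $(\lambda_a-\lambda_j)^{-1}$, with $a\in J$ and $j\notin J$. Every $j\notin J$ occurs in each product. Thus~\eqref{eq:inverse} gives
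\[
\|(1/q_J)^{[k]}\|_\wedge\preceq R^{-s_J-kh_i}.
\]
This is also true when there is only one class and $q_J=1$. Combining it with~\eqref{eq:partial}, the Leibniz rule, \eqref{eq:g} and~\eqref{eq:exponents}, we find
\[
\|g^{[n]}\|_{\M(Q)}\preceq\max_i\max_{l\le m_i}R^{h_i(\beta_i-l)-s_J-(m_i-l)h_i}=R^C.
\]
If all polynomials in (b) vanish, we take $w=0$, and the proof is complete without (c).

In general it remains to estimate $w^{[n]}$. Let
\[
W(\lambda)=\prod_{h_i>h_j}(\lambda_i-\lambda_j),\qquad e=\sum_{h_i>h_j}h_i,
\]
where both run over pairs $(i,j)$. The same expansion shows that $Ww^{[n]}$ agrees on $Q$ with a polynomial $\Pi$ whose degree is bounded in terms of $n$. On $\prod_i[R^{h_i},2R^{h_i}]\subseteq Q$, condition (c) and the estimate for $g^{[n]}$ give $|w^{[n]}|\preceq R^C$. Hence $|\Pi|\preceq R^{C+e}$ there.

All norms on a finite-dimensional space of polynomials are equivalent. So the coefficients of $\Pi$ in the variables $\lambda_i/R^{h_i}$ are $\preceq R^{C+e}$, and therefore $\|\Pi\|_\wedge\preceq R^{C+e}$ on all of $Q$. By~\eqref{eq:inverse}, $\|1/W\|_\wedge\preceq R^{-e}$. We conclude that $\|w^{[n]}\|_\wedge\preceq R^C$.
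\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:equal}]
Necessity follows from~\eqref{eq:Q} with $\Lambda=5$, by scaling. Conversely, let $[f]_{n,\beta}\le1$. Here $m_i=n$ and $\beta_i=\beta$. Condition (b) follows from Lemma~\ref{L:patch}(1), and (c) from (M1).

To check (a), note that (M1) also gives $|f^{(n)}(x)|\lesssim\langle x\rangle^{\beta-n}$. After subtracting the Taylor polynomial of degree $<n$ at $0$, the functions $f,\ldots,f^{(n)}$ are polynomially bounded. Every unit interval $I$ lies in $[-4,4]$ or in some $\rho U$ with $\rho\ge1$. By Lemma~\ref{L:patch}(1), $\|f\|_{n,I}$ is bounded by a polynomial in the distance from $I$ to $0$. Lemma~\ref{L:patch}(2) now gives (a). All constants are independent of $f$.
\end{proof}

\section{Symbol Classes}\label{S:classes}
We use Peller's estimate~\cite[Section~5]{Pel06}: for $l\ge1$ and $g\in B^l_{\infty,1}(\R)$, one has $\|g^{[l]}\|_\wedge\lesssim\|g\|_{B^l_{\infty,1}}$ on $\R^{l+1}$.

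\begin{proof}[Proof of Corollary~\ref{C:Besov}]
Peller's estimate gives
\[
\|f\|_{n,[-4,4]}+\sup_{\rho\ge1}\rho^{-\beta}\|f_\rho\|_{n,U}\lesssim\|f\|_{\mathcal B^{\beta,n}}.
\]
This bounds $[f]_{n,\beta}$, so (a) holds by the preceding proof. For $C=C_\beta$ we have $\beta_i\ge\beta$ for all $i$, so (b) holds with $p=0$. Theorem~\ref{T:main} applies.

If $f\in S^\beta$, the functions $\chi_0f$ and $\rho^{-\beta}\chi f_\rho$ are bounded in $C_b^{n+1}\subset B^n_{\infty,1}$. Under~\eqref{eq:HMN}, a change of variables shows that they are bounded in $W^{n+2,1}\subset C_b^{n+1}$. This proves part 1.

If $C<C_\beta$, then $\beta_i<\beta$ for some $i$. Choose a non-integer $\gamma\in(\beta_i,\beta)$. The function $f(x)=\langle x\rangle^\gamma$ satisfies~\eqref{eq:HMN}. But $\rho^{-\gamma}f_\rho\to|x|^\gamma$ uniformly on $U$, and the limit is not a polynomial. So the uniform distance on $U$ from $f_\rho$ to the polynomials of degree $<n$ is $\gtrsim\rho^\gamma$ for large $\rho$, and (b) fails. This proves part 2.

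Part 3 follows from part 1 and the bound $|f^{(n)}(x)|\lesssim[f]_{n,\beta}\langle x\rangle^{\beta-n}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:OP}]
We allow $n=0$ in this proof. The operator lies in $\op^{r+C_\beta}$, by Corollary~\ref{C:Besov} for $n\ge1$ and by~\cite[Theorem~4]{HMN24} for $n=0$. Since $f$ satisfies~\eqref{eq:HMN} with exponent $\beta+1$ for every $n$, the commutator identities of~\cite[Proposition~5.1]{HMN24} apply. They give
\begin{align*}
[\Theta,T^{H_0,\ldots,H_n}_{f^{[n]}}(X_1,\ldots,X_n)]&=\sum_{j=1}^nT^{H_0,\ldots,H_n}_{f^{[n]}}(X_1,\ldots,[\Theta,X_j],\ldots,X_n)\\
&\quad+\sum_{j=0}^nT^{H_0,\ldots,H_j,H_j,\ldots,H_n}_{f^{[n+1]}}(X_1,\ldots,X_j,[\Theta,H_j],X_{j+1},\ldots,X_n).
\end{align*}
Repeating $h_j$ lowers the $i$th term in the definition of $C_\beta$ by $\max(h_i,h_j)\ge h_j$. Hence
\[
C_\beta(h_0,\ldots,h_j,h_j,\ldots,h_n)+h_j\le C_\beta(h_0,\ldots,h_n).
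\]
So the commutator is a sum of MOIs of the same kind, with arguments in $\OP$, each of total order at most $r+C_\beta$. Iterating proves the claim.
\end{proof}

\begin{rem}
The right-hand side of~\eqref{eq:estimate} involves two Sobolev operator norms of each $X_i$. One is not enough in general, even under~\eqref{eq:HMN}. Let $H=\Theta$ with $\Theta e_k=ke_k$, and take $n=1$, $f(x)=x^2$, $\beta=5/2$. Suppose that
\[
\|\Theta X+X\Theta\|_{\H^{s+3/2}\to\H^s}\lesssim\|X\|_{\H^t\to\H^t}.
\]
Testing on $|e_k\rangle\langle e_1|$ gives $t\ge s+1$, while testing on $|e_1\rangle\langle e_k|$ gives $t\le s+1/2$. The product of norms in~\cite[Theorem~7]{HMN24} should therefore be read as a finite sum of such products, which is what its proof provides.
\end{rem}

\section{Finite Summability}\label{S:summable}
\subsection{Divided Differences on Finite Sets}
We combine a quadratic partition of unity, as in the IMS localisation formula~\cite[Section~3.1]{CFKS87}, with a variant of the node insertion identities of~\cite{PSS13,CR25}. The inserted nodes are chosen inside the sets $K_i$.

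\begin{proof}[Proof of Theorem~\ref{T:finite}]
We may assume that $f$ is a polynomial, and that $\phi=f^{[n]}$ satisfies $\max_K|\phi|\le1$. We use induction on $n$, starting from the trivial case $n=0$. Write $\phi(\lambda,\mu)$, where $\lambda=\lambda_0$ and $\mu=\lambda_n$, suppressing the other variables.

Fixing $\lambda$ at a point $a\in K_0$, or $\mu$ at a point $a\in K_n$, turns $\phi$ into the $(n-1)$th divided difference of $f^{[1]}(a,\cdot)$. By induction and (M3), the functions obtained by fixing one or both of these variables have $\M$-norm at most $B:=(c\log2\nu)^{n-1}$.

For $F\subseteq K_0\cup K_n$, let $m(F)$ be the $\M$-norm of $\phi$ when $K_0$ and $K_n$ are replaced by $K_0\cap F$ and $K_n\cap F$. If either set is empty, put $m(F)=0$. Splitting $K_0\cap F$ into points gives $m(F)\le|F|B$. We claim that, for $|F|>10$,
\begin{equation}\label{eq:recursion}
m(F)\le\max\{m(F'):F'\subset F,\ |F'|\le\tfrac9{10}|F|\}+6c_0B,
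\end{equation}
with an absolute constant $c_0$. Iteration then gives
\[
m(K_0\cup K_n)\le(10+6c_0\log_{10/9}2\nu)B,
\]
which closes the induction for a suitable absolute $c$.

To prove~\eqref{eq:recursion}, take a shortest closed interval containing at least $|F|/10$ points of $F$. After replacing $f$ by $a^{-n}f(ax+b)$ and transforming the sets, this interval is $[-1,1]$. Three shorter intervals cover $[-2,2]$. Hence both $F_1=F\cap[-2,2]$ and $F_2=F\setminus[-1,1]$ have at most $\frac9{10}|F|$ points.

Fix smooth real functions $u,v$ with $u^2+v^2=1$, such that $v=0$ on $[-1,1]$ and $v=1$ outside $[-2,2]$. Then
\begin{equation}\label{eq:IMS}
1=u(\lambda)u(\mu)+v(\lambda)v(\mu)+(\lambda-\mu)\psi(\lambda,\mu),
\end{equation}
where $\psi(\lambda,\mu)=u(\lambda)u^{[1]}(\lambda,\mu)+v(\lambda)v^{[1]}(\lambda,\mu)$.

Multiply~\eqref{eq:IMS} by $\phi$. Let $T$ be one of the matrices in the definition of $m(F)$. The first two terms contribute $u(A_0)Tu(A_n)+v(A_0)Tv(A_n)$. Its coefficient at unit vectors $\eta,\xi$ has modulus at most
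\[
m(F_1)\|u(A_0)\eta\|\|u(A_n)\xi\|+m(F_2)\|v(A_0)\eta\|\|v(A_n)\xi\|\le\max\big(m(F_1),m(F_2)\big).
\]

For the third term, note that $g\in C_c^\infty(\R)$ has $\|g^{[1]}\|_\wedge<\infty$ on $\R^2$. This follows by Fourier inversion in $g^{[1]}(\lambda,\mu)=\int_0^1g'(t\lambda+(1-t)\mu)\,dt$. Moreover,
\[
\lambda g^{[1]}=(xg)^{[1]}-g(\mu),\qquad\mu g^{[1]}=(xg)^{[1]}-g(\lambda).
\]
Taking $g=u$ and $g=v-1$, we find that $\|\lambda\psi\|_\wedge$ and $\|\mu\psi\|_\wedge$ are bounded by an absolute constant $c_0$.

Choose $\lambda'\in K_0\cap F$ and $\mu'\in K_n\cap F$ of least modulus. On these sets $|\lambda'|\le|\lambda|$ and $|\mu'|\le|\mu|$, so $\lambda'\psi$ and $\mu'\psi$ also have $\wedge$-norm at most $c_0$. Put $G(x)=f^{[n-1]}(x,\lambda_1,\ldots,\lambda_{n-1})$. Since $(\lambda-\mu)\phi(\lambda,\mu)=G(\lambda)-G(\mu)$, we have
\[
(\lambda-\mu)\phi(\lambda,\mu)=(\lambda-\mu')\phi(\lambda,\mu')+(\lambda'-\mu)\phi(\lambda',\mu)-(\lambda'-\mu')\phi(\lambda',\mu').
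\]
After multiplication by $\psi$, each of the three terms has $\M$-norm at most $2c_0B$, by (M2). This proves~\eqref{eq:recursion}.
\end{proof}

For the lower bound we approximate triangular truncations on lacunary sets, an idea found in~\cite{Dav88,CR25}. A tensor product separates the $n$ truncations.

\begin{lem}\label{L:lower}
For every $k\ge2$ there is a Hermitian matrix $G_k$ of size $2k^n$, with spectrum in $[-\frac12,\frac12]\setminus\{0\}$, with the following property. If $g(x)=\max(x,0)^n$ near $\sigma(G_k)$, then $T_{g^{[n]}}^{G_k,\ldots,G_k}$ has norm at least $c_n(\log k)^n$ with respect to the operator norm, where $c_n>0$.
\end{lem}
\begin{proof}
Index the basis of $(\C^k)^{\otimes n}$ by $a\in\{0,\ldots,k-1\}^n$, and put $\iota(a)=\sum_ia_ik^{i-1}$. For $q>1$ let $Ae_a=\frac12q^{\iota(a)-k^n}e_a$ and $G_k=A\oplus(-A)$. It suffices to bound the norm of $T_{g^{[n]}}^{A,-A,\ldots,-A}$ from below. By~\eqref{eq:partial}, its symbol is $\prod_{i=1}^n\lambda_0/(\lambda_0-\lambda_i)$.

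Let $Y$ be the $k\times k$ matrix with zero diagonal and entries $1/(s-t)$ for $s\ne t$. Hilbert's inequality gives $\|Y\|\le\pi$. Testing on a constant vector shows that its lower triangular part $Y_-$ has norm at least $\sum_{l=2}^k1/l$.

Let $Y_i$ act as $Y$ on the $i$th tensor factor, and write $a^i=(b_1,\ldots,b_i,a_{i+1},\ldots,a_n)$. The $(a,b)$ entry of $T_{g^{[n]}}^{A,-A,\ldots,-A}(Y_1,\ldots,Y_n)$ is
\[
\prod_{i=1}^n\frac{Y_{a_ib_i}}{1+q^{\iota(a^i)-\iota(a)}}.
\]
It vanishes unless $a_i\ne b_i$ for all $i$. In that case $\iota(a^i)-\iota(a)$ has the sign of $b_i-a_i$. So the matrix tends to $Y_-^{\otimes n}$ as $q\to\infty$, and a large $q$ gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{T:summable}}
\begin{proof}
The operator $\langle H_i\rangle^{-1/h_i}\Theta$ has a bounded extension, so $\langle H_i\rangle^{-1/h_i}\in\mathcal L_p$. Thus $H_i$ has discrete spectrum, and $P_{i,j}=E_i(S_{i,j})$ has rank $O(2^{jp})$. Let $b(\bj)$ be the supremum of $|f^{[n]}|$ on $B_\bj\cap\prod_i\sigma(H_i)$. Testing on eigenvectors, and using Lemma~\ref{L:sampling} and Theorem~\ref{T:finite}, we get
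\[
b(\bj)\le M(\bj)\lesssim(1+\max_ij_i)^n\,b(\bj)\le(1+j_n)^n2^{nd(\bj)}b(\bj).
\]
Parts 1 and 2 now follow from Proposition~\ref{P:blocks}, by~\eqref{eq:cover2} and~\eqref{eq:cover1} respectively.

For part 3, let $0\le\kappa<n$. Take $\Theta=(1-\partial_x^2)^{1/2}$ on $L_2(\R/2\pi\Z)$ and $P_j=1_{[2^j,2^{j+1})}(\Theta)$, which has rank at least $2^{j+1}$. For $j\ge n$ put $k_j=\lfloor2^{j/n}\rfloor$. Let $H$ be a Fourier multiplier which acts on $P_j\H$ as $2^{j+2}+(G_{k_j}\oplus0)$ for $j\ge n$, and as $2^{j+2}$ for $j<n$. It is symmetric and elliptic of order $1$.

Fix $\zeta\in C_c^\infty(-1,1)$ equal to $1$ near $[-\frac12,\frac12]$. Fix also a smooth $\vartheta$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For small $\varepsilon_j>0$, the function $g_j(x)=\zeta(x)x^n\vartheta(x/\varepsilon_j)$ equals $\max(x,0)^n$ near $\sigma(G_{k_j})$. The norms $\|g_j^{(n)}\|_\infty$ are bounded uniformly in $j$. Set
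\[
f(x)=\sum_{j\ge n}j^{-\kappa}g_j(x-2^{j+2}).
\]
At a point $\lambda\in Q(R,\Lambda)$, the $j$th summand contributes to $f^{[n]}$ only if its support contains some $\lambda_i$. This happens for at most $n+1$ values of $j$. Each of them contributes $O(j^{-\kappa})$ and satisfies $R\le2^{j+3}\Lambda$, so that $\log2R\lesssim j\Lambda$. Therefore $b(R,\Lambda)\preceq(\log2R)^{-\kappa}$. On the other hand, Lemma~\ref{L:lower} gives $M(j,\ldots,j)\gtrsim j^{n-\kappa}$ for the decomposition $(P_j)$. By Proposition~\ref{P:blocks}, the MOI does not have order $0$.

For part 4, the derivation of~\eqref{eq:Q} in Section~\ref{S:divided} used only scaling and (M1)--(M3). It therefore remains valid with the supremum norm in place of $\M$. For that norm, (a) and (b) hold with $C=C_\beta$ and $p=0$, by the mean value theorem for divided differences applied to the real and imaginary parts of $f$ and $\chi f_\rho$. Hence $b(R,\Lambda)\preceq R^{C_\beta}$, and part 2 applies with $C=C_\beta+\varepsilon$.
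\end{proof}

\end{document}
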